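\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\title{Onset of vortex generation in stirred binary Bose-Einstein condensates with arbitrary mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The instability that starts vortex production in a miscible binary Bose-Einstein condensate, stirred by a rotating elliptical trap, is treated analytically in two-dimensional Thomas-Fermi hydrodynamics. Simulations of two mixtures have indicated that a mass difference speeds up vortex production. Here the mass dependence of the onset is derived for every mass ratio. For equal masses, we prove the sharp bound that no perturbation grows faster than half the strain rate of the stirred flow. For unequal masses, with one species surrounding the other, the stirrer drives infinitely many quadrupole modes instead of one. When the two radii are close, the growth rates are found in closed form to first order in the ellipticity $\epsilon$, in a polynomial basis of arbitrary degree, keeping the interspecies coupling and both free edges. They reveal a sharp threshold in the product of $\epsilon$ and the mass difference, at which the edges start to cross. Below it, the first-order resonances are discrete. Above it, they are dense in the stirring frequency. For equal radii and large angular momentum $l$, their rates scale as $|\epsilon(1/m_1-1/m_2)|\sqrt{l}$, exceeding the equal-mass bound by an arbitrarily large factor. The formulas are evaluated for $^{85}$Rb-$^{133}$Cs and $^{85}$Rb-$^{87}$Rb.
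\end{abstract}
\maketitle

\section{Introduction}
Quantized vortices are routinely produced in Bose-Einstein condensates (BEC) by rotating a slightly elliptical trap~\cite{Madison00,Madison01,Hodby}. For one species, the first step of this process is understood within Thomas-Fermi (TF) hydrodynamics. The vortex-free rotating states were found by Recati, Zambelli and Stringari~\cite{RZS}. Sinha and Castin~\cite{SC} identified their dynamical instability as the trigger of vortex nucleation, by diagonalizing the linearized equations on polynomials. Gross-Pitaevskii (GP) simulations then followed this instability through a turbulent stage to a vortex lattice~\cite{PA,PBM}.

Two-species condensates~\cite{Papp,McCarron} add the mass ratio as a parameter. Its role under elliptical stirring was explored by da Silva, Kumar, Bradley and Tomio~\cite{Silva}, who simulated $^{85}$Rb-$^{133}$Cs and $^{85}$Rb-$^{87}$Rb at one stirring frequency (see also Ref.~\cite{Tomio}). They found a transient Kolmogorov spectrum, and concluded from the two cases that a larger mass difference gives stable vortices much sooner. Mass-imbalanced mixtures have also been studied numerically under paddle stirring~\cite{Das} and, recently, in rotating equilibrium~\cite{Schubert}.

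The closest analytical work is that of Corro, Scott and Martin~\cite{Corro}, who extended Refs.~\cite{RZS,SC} to mixtures and confirmed by simulation that ripple instabilities lead to vortices. They treated the overlap region and the one-species shell separately, with solutions that do not in general join continuously. They also obtained better agreement with simulations after dropping the interspecies terms from the stability matrix. A consistent treatment of the coupling and of the two edges was thus left open. Related studies concern the nonlinear coupling of the lowest modes~\cite{Kasamatsu} and the parametric resonances of two clouds oscillating through each other~\cite{Laurent}. In the latter model, the $j$th harmonic of the motion acts at $j$th order in its amplitude.

Our purpose is to replace the comparison of two mixtures by laws valid for every mass ratio, for the trap and stirrer of Ref.~\cite{Silva}. We consider the linear instability with which vortex generation begins; the nucleation itself and the turbulent stage are not treated. The main finding is a mechanism that requires unequal masses. The stirrer deforms the two clouds differently, so their edges can cross. The edge then carries arbitrarily high harmonics of the stirring frequency at \emph{first} order in the ellipticity, and produces growth rates that no equal-mass mixture can reach.

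Section~\ref{sec2} presents the formalism. In Sect.~\ref{sec3} we derive two results for arbitrary atom numbers: the equal-mass bound and the driven spectrum for unequal masses. Section~\ref{sec4} contains the closed-form growth rates, the crossing threshold and the application to the two mixtures. Conclusions and limitations are given in Sect.~\ref{sec5}.

\section{Stirred BEC hydrodynamic formalism}\label{sec2}

\subsection{Coupled stirred model}
Both species feel the same potential. In the oscillator units of species 1, so that $m_1=1$, the planar GP equations are
\begin{align}
{\rm i}\partial_t\psi_i&=\Big[-\frac{\nabla^2}{2m_i}+\frac{r^2}{2}+V_s+\sum_jg_{ij}|\psi_j|^2\Big]\psi_i,\nonumber\\
V_s&=\frac{\epsilon}{2}r^2\cos\vartheta,\qquad \vartheta=2\theta-2\Omega t .
\label{gp}
\end{align}
Here $\Omega>0$, and $\psi_i$ is normalized to the atom number $N_i$, so that the matrix $g$ is symmetric. This is the model of Ref.~\cite{Silva}, up to a reflection. We assume $0<g_{12}<\min(g_{11},g_{22})$, which holds for both mixtures studied there. The mass imbalance is measured by
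\begin{equation}
\eta=1/m_1-1/m_2 .
\end{equation}
With $\one=(1,1)$ and $|g|=\det g$, we define
\begin{equation}
h=g^{-1},\quad c=h\one,\quad \gamma=\frac{g_{12}}{|g|},\quad \kappa_0=|g|c_1c_2 .
\end{equation}
Both $c_1=(g_{22}-g_{12})/|g|$ and $c_2=(g_{11}-g_{12})/|g|$ are positive. For any vector $e$, with $d=e_1-e_2$,
\begin{gather}
(he)_1=c_1e_1+\gamma d,\qquad (he)_2=c_2e_2-\gamma d,\nonumber\\
(he)_1/c_1-(he)_2/c_2=d/\kappa_0 .
\label{alg}
\end{gather}
We also write $w=re^{{\rm i}\theta}$, $y_\pm=\max(\pm y,0)$, and $\Theta$ for the step function.

\subsection{Pressure functional and small oscillations}
Put $\psi_i=\sqrt{n_i}\,e^{{\rm i}(\phi_i-\mu_it)}$, drop the quantum pressure, and let
\begin{equation}
X_i=\mu_i-\frac{r^2}{2}-V_s-\dot\phi_i-\frac{|\nabla\phi_i|^2}{2m_i}.
\end{equation}
The Bernoulli equation is $(gn)_i=X_i$ where species $i$ is present, with $(gn)_i\ge X_i$ where it is absent. Equivalently, $n=P'(X)$, where
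\begin{equation}
P(X)=\max_{n_1,n_2\ge0}\big(n\cdot X-\tfrac12n\cdot gn\big)
\end{equation}
is the pressure. The continuity equations are the Euler-Lagrange equations of
\begin{equation}
\mathcal L=\int d^2r\,P(X),
\label{lag}
\end{equation}
which is the classical pressure principle~\cite{SW} for two fluids. In this form the free edges need no separate matching conditions.

For $X_1\ge X_2$, the maximizer is $n=hX$ if $(hX)_2>0$, and $n=([X_1]_+/g_{11},0)$ otherwise. Hence
\begin{equation}
P(X)=\frac{[X_1]_+^2}{2g_{11}}+\frac{[(hX)_2]_+^2}{2h_{22}}\qquad(X_1\ge X_2),
\label{P}
\end{equation}
with the labels exchanged for $X_1<X_2$. The Hessian $P''$ equals $h$ in the overlap region, and depends only on the signs of the four quantities $X_i$ and $(hX)_i$. For $\mu_1>\mu_2$, the ground state~\cite{HS} is a mixed core $r<R_2$ inside a shell $R_2<r<R_1$ of species 1, with $R_1^2=2\mu_1$ and $R_2^2=2(h\mu)_2/c_2$.

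Small changes $\chi_i$ of the phases are governed by the second variation of Eq.~\eqref{lag},
\begin{equation}
\mathcal L_2=\frac12\int d^2r\Big[D\chi\cdot P''D\chi-\sum_i\frac{n_i}{m_i}|\nabla\chi_i|^2\Big],
\label{L2}
\end{equation}
where $(D\chi)_i=\dot\chi_i+\nabla\phi_i\cdot\nabla\chi_i/m_i$. With $\chi_i$ defined on the region $n_i>0$, we introduce a scalar product and a self-adjoint operator $\K\ge0$ by
\begin{align}
(\chi,\chi')&=\int d^2r\,\bar\chi\cdot P''\chi',\nonumber\\
(\chi,\K\chi)&=\sum_i\int d^2r\,\frac{n_i}{m_i}|\nabla\chi_i|^2 .
\label{K}
\end{align}
In the ground state, the eigenvalues of $\K$ are the squared mode frequencies.

\subsection{Modes and stirred state for close radii}
The TF equations are invariant under $r\to Rr$, $(\phi,\mu,n)\to R^2(\phi,\mu,n)$. Taking $R=\sqrt{\mu_1+\mu_2}$ as the length unit, we write
\begin{equation}
X=\varrho\,\one+u,\qquad \varrho=\frac{1-r^2}{2},\qquad
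\delta=\frac{\mu_1-\mu_2}{\mu_1+\mu_2}.
\end{equation}
The radii coincide for $\delta=0$. Integrating $n=hX$ gives $N_1/N_2=(c_1/c_2)(1+4\delta/\kappa_0)$ to first order, so $\delta$ is set by the atom numbers.

For $\delta=\epsilon=0$, Eq.~\eqref{L2} gives $h\ddot\chi=M\nabla\cdot(\varrho\nabla\chi)$, with $M={\rm diag}(c_i/m_i)$. This separates as in Refs.~\cite{Stringari,GW}. Let $Z$ be the normalized Zernike polynomial of degree $\nu$ and angular momentum $l=-\nu,-\nu+2,\dots,\nu$. On the unit disk it is orthogonal to all polynomials of lower degree, and
\begin{equation}
-\nabla\cdot(\varrho\nabla Z)=\Lambda Z,\qquad \Lambda=\tfrac12[\nu(\nu+2)-l^2].
\end{equation}
Its term of highest degree is
\begin{equation}
\sqrt{\frac{\nu+1}{\pi}}\binom{\nu}{p}w^p\bar w^{\nu-p},\qquad p=\frac{\nu+l}{2}.
\label{lead}
\end{equation}
At $r=1$ one has $Z=\sqrt{(\nu+1)/\pi}\,e^{{\rm i}l\theta}$ and $\partial_rZ=\Lambda Z$. A mode $a$ is $e_aZ_ae^{-{\rm i}\omega_at}$, where the real vector $e_a$ obeys
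\begin{equation}
Me_a=\kappa_ahe_a,\quad e_a\cdot he_a=1,\quad \omega_a^2=\kappa_a\Lambda_a .
\label{modes}
\end{equation}
There are two branches, $\kappa_a=\kappa_\pm$, with $\kappa_+>\kappa_->0$ and $\kappa_+\kappa_-=\kappa_0/(m_1m_2)$. For equal masses they are $\kappa_+=1$, with $e\propto\one$, and $\kappa_-=\kappa_0$. We write $d_a=e_{a1}-e_{a2}$.

The linear response to the stirrer is
\begin{equation}
\phi_i=A_ir^2\sin\vartheta,\qquad u_{1,2}=\pm\frac\delta2+\hat u_{1,2}\,r^2\cos\vartheta ,
\label{resp}
\end{equation}
with $\hat u=2\Omega A-\epsilon\one/2$. Continuity requires
\begin{equation}
\Omega\,h\hat u=MA .
\label{cont}
\end{equation}
Solving this $2\times2$ system, with $M^{-1}c=(m_1,m_2)$, we get
\begin{equation}
A_i=\frac{\epsilon\Omega}{2}\,\frac{2\Omega^2-\kappa_+\kappa_-m_i}{(2\Omega^2-\kappa_+)(2\Omega^2-\kappa_-)} .
\end{equation}
At $r=1$, the difference $\Delta=u_1-u_2$ is therefore
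\begin{equation}
\Delta=\delta+\hat\Delta\cos\vartheta,\quad
\hat\Delta=\frac{\epsilon\,\eta\,\kappa_0\,\Omega^2}{(2\Omega^2-\kappa_+)(2\Omega^2-\kappa_-)} .
\label{Delta}
\end{equation}
By Eq.~\eqref{P}, species 1 lies outside where $\Delta>0$, and species 2 where $\Delta<0$.

\subsection{Approach and parameters}\label{approach}
The results of Sect.~\ref{sec3} use only the TF equations. In Sect.~\ref{sec4} we take $\epsilon\to0$ at fixed $\delta/\epsilon$. There, following the choice of basis in Refs.~\cite{SC,Corro}, the phases in Eq.~\eqref{lag} are polynomials of degree at most $\nu_{\max}\ge2$, and the integral is restricted to $r<2$. The densities and edges follow from the exact pressure~\eqref{P}. The cutoff $\nu_{\max}$ is arbitrary but fixed, and the growth rates we obtain do not depend on it.

For the examples we use the scattering lengths $a_{11}=a_{22}=2a_{12}$ of Ref.~\cite{Silva}. They give $g_{22}/g_{11}=m_1/m_2$ and $g_{12}/g_{11}=(1+m_1/m_2)/4$. All numbers quoted below are values of closed formulas; no simulation is involved.

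\section{Results for arbitrary atom numbers}\label{sec3}

\subsection{Equal-mass mixture}
Let $m_1=m_2=1$. The flow of Ref.~\cite{RZS} then carries both species, whatever their couplings and atom numbers. Indeed, in the coordinates $(x,y)$ rotating with the trap, $\phi_1=\phi_2=\alpha xy$ gives
\begin{gather}
X_i=\mu_i-\tfrac12(b_+x^2+b_-y^2),\nonumber\\
b_\pm=1+\alpha^2\pm(\epsilon-2\alpha\Omega).
\end{gather}
The velocity in this frame, $((\alpha+\Omega)y,(\alpha-\Omega)x)$, has no divergence. It is tangent to the level curves of $X$ when
\begin{equation}
\alpha^3+(1-2\Omega^2)\alpha+\epsilon\Omega=0 .
\label{cubic}
\end{equation}
Each root with $|\alpha|<\Omega$ has $b_\pm>0$ and gives an exact stirred state, with strain rate $|\alpha|$.

\emph{For any $\epsilon$, $\Omega$ and atom numbers, every instability of this state has growth rate}
\begin{equation}
\Gamma\le|\alpha|/2 .
\label{bound}
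\end{equation}

To prove this we use comoving coordinates, as for the scaling solutions of Refs.~\cite{KSS,CD}. In the laboratory the fluid moves as ${\bf r}=F(t){\bf r}_0$, where $\det F=1$ and $\dot FF^{-1}$ is symmetric with eigenvalues $\pm\alpha$. In the coordinates ${\bf r}_0$, the functions $n_i$ and $P''$ do not depend on time, and $D=\partial_t$. So the scalar product~\eqref{K} is constant, and $\ddot\chi=-\K(t)\chi$, where $\nabla$ is replaced by $F^{-T}\nabla_0$ in $\K(t)$. The constant phases form the kernel of $\K(t)$ at all times. They decouple, and we work on their orthogonal complement.

For a fixed vector ${\bf k}$, the logarithmic derivative of $|F^{-T}{\bf k}|^2$ lies between $\pm2|\alpha|$. For $\tau>0$ this gives
\begin{equation}
e^{-2|\alpha|\tau}\K(t)\le\K(t+\tau)\le e^{2|\alpha|\tau}\K(t).
\end{equation}
The square root preserves inequalities between positive operators~\cite{Heinz}, and the inverse reverses them. Thus
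\begin{equation}
\K(t+\tau)^{\pm1/2}\le e^{|\alpha|\tau}\,\K(t)^{\pm1/2}.
\label{heinz}
\end{equation}
Now consider the wave action
\begin{equation}
W=(\chi,\K^{1/2}\chi)+(\dot\chi,\K^{-1/2}\dot\chi).
\end{equation}
Its derivative at frozen $\K$ vanishes by the equation of motion. By Eq.~\eqref{heinz}, the change of $\K$ contributes at most $|\alpha|W$. Hence $W(t)\le e^{|\alpha|t}W(0)$. In the rotating frame $W$ is a fixed squared norm of the perturbation, so Eq.~\eqref{bound} follows. The proof also holds with any cutoff $\nu_{\max}$, since $F$ preserves the degree of a polynomial.

On the weakly deformed branch, away from $2\Omega^2=1$, the bound reads
\begin{equation}
\Gamma\le\frac{|\epsilon|\,\Omega}{2|2\Omega^2-1|}+O(\epsilon^3).
\label{bound1}
\end{equation}
The factor $1/2$ cannot be lowered. At $\Omega=1$ the center of mass has exponents obeying $\Gamma^4+4\Gamma^2=\epsilon^2$, so it grows at the rate $|\epsilon|/2+O(\epsilon^3)$.

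\subsection{Mass-imbalanced mixture}\label{driven}
Consider a ground state with $0<R_2<R_1$, which is the geometry of Ref.~\cite{Silva}; the opposite case follows by exchanging labels. To first order in $\epsilon$, Eq.~\eqref{lag} gives $\ddot\phi+\K\phi=-\dot V_s\one$. The spectrum of $\K$ is discrete, because each $n_i$ lies between two positive multiples of $R_i^2-r^2$, for which the Zernike spectrum applies. A mode $f$ with $l=2$ and frequency $\omega$ is driven if it overlaps with $v=w^2\one$. It then grows linearly in time at $\Omega=\omega/2$, without any seed.

\emph{For equal masses exactly one such frequency is driven. For any unequal masses, infinitely many are.}

In the ground state $\nabla n=-(P''\one)\,{\bf r}$. Since $w^2$ is harmonic, $-\nabla\cdot(n_i\nabla w^2)=2(P''\one)_iw^2$. The densities are continuous, so no edge terms arise. Dividing by $m_i$ and inverting $P''$ in the core and in the shell, we find
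\begin{equation}
\Big(\K-\frac{2}{m_1}\Big)v=-2\eta c_2\,(g_{12},g_{22})\,w^2\,\Theta(R_2-r).
\label{Kv}
\end{equation}
For $\eta=0$, $v$ is itself an eigenfunction. For $\eta\ne0$, suppose that $v$ were a finite sum of eigenfunctions. Then $\K v$ would be one as well, so its first component would have a square-integrable gradient near $r=R_2$, where $n_1>0$. But by Eq.~\eqref{Kv} this component jumps there. This proves the statement, and shows that direct resonances extend to arbitrarily large $\Omega$.

Equation~\eqref{Kv} also fixes their strength,
\begin{equation}
\Big(\omega^2-\frac{2}{m_1}\Big)(f,v)=-2\eta c_2\int_{r<R_2}d^2r\,\bar f_2\,w^2 .
\end{equation}
Let $s$ be the fraction of $\int d^2r\,r^2(n_1+n_2)$ carried by species 2. An integration by parts gives $s=c_2\int_{r<R_2}d^2r\,r^4/(v,v)$. Give each normalized mode the weight $|(f,v)|^2/(v,v)$. The product of Eq.~\eqref{Kv} with $v$, and its squared norm, then yield the exact mean and standard deviation of $\omega^2$,
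\begin{equation}
\overline{\omega^2}=\frac{2}{m_1}-2\eta s,\qquad
\sigma=2|\eta|\sqrt{s\,(c_2g_{22}-s)} .
\label{spread}
\end{equation}

\section{Instability spectra}\label{sec4}
We now turn to exponential growth for arbitrary masses, in the setting of Sect.~\ref{approach}. The stirrer can create a pair of modes $a,b$, possibly identical, near
\begin{equation}
\Omega_{ab}=\frac{\omega_a+\omega_b}{q},\qquad q=l_a+l_b=2,4,6,\dots
\end{equation}
Odd $q$ is excluded by the symmetry ${\bf r}\to-{\bf r}$. Resonances involving a frequency difference only exchange quanta and cause no growth. We order the pair so that $\nu_a\ge\nu_b\ge1$, and call it \emph{isolated} if two conditions hold at $\Omega=\Omega_{ab}$:

(i) among the numbers $\pm(\omega_c-l_c\Omega)$, for modes $c$ with the parity of $a$, the value $\omega_a-l_a\Omega$ occurs only twice;

(ii) no nonconstant even mode has $\omega_c=l_c\Omega$.

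\subsection{Growth rates in closed form}
Let $\langle f\rangle_q=\oint f e^{{\rm i}q\theta}d\theta/2\pi$ denote a Fourier coefficient along $r=1$ in the rotating frame. With $\Delta$ from Eq.~\eqref{Delta}, define
\begin{align}
k_{ab}&=\frac{\gamma}{\kappa_0}\,d_b\,(e_{a1}\Delta_+-e_{a2}\Delta_-),\label{k}\\
U&=\sum_i\frac{(h\hat u)_i\,e_{ai}e_{bi}}{m_i},\quad S=\sqrt{(\nu_a+1)(\nu_b+1)} .\nonumber
\end{align}

\emph{For an isolated pair, any $\nu_{\max}\ge\nu_a$, and $\Omega-\Omega_{ab}=O(\epsilon)$, the stirred state exists for small $\epsilon$. The pair grows at the rate $\Gamma$ given by}
\begin{equation}
\Gamma^2=T^2-\tfrac14(\tilde\omega_a+\tilde\omega_b-q\Omega)^2+O(\epsilon^3),
\label{Gamma}
\end{equation}
\emph{whenever this is positive. Here}
\begin{align}
\tilde\omega_a&=\omega_a\big[1+(\nu_a+1)\langle k_{aa}\rangle_0\big],\label{shift}\\
T&=S\sqrt{\omega_a\omega_b}\,\langle k_{ab}\rangle_q ,\label{T}
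\end{align}
\emph{except that, when both $q=2$ and $\nu_a=\nu_b$,}
\begin{equation}
T=\sqrt{\omega_a\omega_b}\,\langle p_bk_{ab}+p_ak_{ba}\rangle_2+\frac{p_ap_b\,U}{\sqrt{\omega_a\omega_b}} .
\label{T2}
\end{equation}
The derivation has three steps.

\emph{The edge term.} Suppose that $u$ and its gradient are $O(\epsilon)$. Then $P''(X)$ differs from $\Theta(\varrho)h$ only where $\varrho=O(\epsilon)$. Since $c_i>0$, each ray $\theta={\rm const}$ crosses each of the curves $X_i=0$ and $(hX)_i=0$ once, transversally. Replacing $u$ by its value at $r=1$ moves these crossings by $O(\epsilon^2)$, uniformly in $\theta$. Using $d^2r=d\varrho\,d\theta$, we obtain for smooth $f,f'$
\begin{align}
\int d^2r\,f\cdot P''f'={}&\int_{r<1}d^2r\,f\cdot hf'\nonumber\\
&+\oint d\theta\,f\cdot B(u)f'+O(\epsilon^2),
\label{edge}
\end{align}
where $B(u)=\int d\varrho\,[P''(\varrho\one+u)-\Theta(\varrho)h]$.

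For $\Delta\ge0$, the two terms of Eq.~\eqref{P} switch on at $\varrho=-u_1$ and at $\varrho=-u_1+h_{22}\Delta/c_2$. Their Hessians add up to $h$. Therefore
\begin{equation}
e_a\cdot Be_b=u_1\,e_a\cdot he_b-\frac{\Delta}{c_2}(he_a)_2(he_b)_2 .
\label{B}
\end{equation}
From this we get the identity
\begin{equation}
\sum_i\frac{(hu)_i\,e_{ai}(he_b)_i}{c_i}-e_a\cdot B(u)e_b=k_{ab}.
\label{key}
\end{equation}
Indeed, the left side is unchanged when a multiple of $\one$ is added to $u$, so we may take $u=(0,-\Delta)$. It then equals $\gamma\Delta\,e_{a1}[(he_b)_1/c_1-(he_b)_2/c_2]$, which is $k_{ab}$ by Eq.~\eqref{alg}. Exchanging the species covers $\Delta<0$.

\emph{Reduction to two modes.} By the same transversality, $\mathcal L$ is twice continuously differentiable in the polynomial coefficients near zero. By Eq.~\eqref{edge}, its Hessian changes by $O(\epsilon)$. Consider even phases that are stationary in the rotating frame, modulo constants. On them the unperturbed Hessian is diagonal, with entries $l_c^2\Omega^2-\omega_c^2$, which are nonzero by (ii). The implicit function theorem thus gives a stirred state, equal to Eq.~\eqref{resp} up to $O(\epsilon^2)$.

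The part of Eq.~\eqref{L2} that is of first order about this state is
\begin{align}
\mathcal L^{(1)}={}&\sum_i\frac1{m_i}\int_{r<1}d^2r\,\Big[(h\dot\chi)_i\nabla\phi_i\cdot\nabla\chi_i\nonumber\\
&-\tfrac12(hu)_i|\nabla\chi_i|^2\Big]+\frac12\oint d\theta\,\dot\chi\cdot B\dot\chi .
\label{L1}
\end{align}
The gradient term has no edge contribution at this order, since $n_i=O(\epsilon)$ in a layer of width $O(\epsilon)$. The first-order Hamiltonian is $-\mathcal L^{(1)}$, evaluated on the unperturbed modes
\begin{equation}
\chi=\sum_c(2\omega_c)^{-1/2}z_c\,e_cZ_ce^{-{\rm i}\omega_ct}+{\rm c.c.}
\end{equation}
Call $T$ the coefficient of $z_az_b$ in $\mathcal L^{(1)}$ (twice that of $z_a^2$ if $a=b$), and $\omega_a-\tilde\omega_a$ the coefficient of $|z_a|^2$.

In the rotating frame the linear system is finite and has constant coefficients. By (i), degenerate perturbation theory gives the two colliding frequencies as the eigenvalues of
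\begin{equation}
\begin{pmatrix}\tilde\omega_a-l_a\Omega&-T\\ T&l_b\Omega-\tilde\omega_b\end{pmatrix}+O(\epsilon^2).
\end{equation}
Their sum is real, because the frequencies of a Hamiltonian system are symmetric under complex conjugation. The discriminant gives Eq.~\eqref{Gamma}.

\emph{The coefficients.} Inserting the modes into Eq.~\eqref{L1}, and using Eqs.~\eqref{modes} and~\eqref{cont}, we find
\begin{align}
2\sqrt{\omega_a\omega_b}\,T={}&\frac U2\Big[\Omega\Big(\frac{\omega_aI_{ab}}{\kappa_a}+\frac{\omega_bI_{ba}}{\kappa_b}\Big)-J\Big]\nonumber\\
&-2S\omega_a\omega_b\langle e_a\cdot Be_b\rangle_q .
\label{Traw}
\end{align}
The disk integrals
\begin{equation*}
I_{ab}=\int Z_a\nabla\bar w^2\cdot\nabla Z_b,\qquad J=\int\bar w^2\,\nabla Z_a\cdot\nabla Z_b
\end{equation*}
vanish unless $q=2$. Moreover, Eq.~\eqref{key} gives
\begin{equation}
\langle e_a\cdot Be_b\rangle_q=\frac{U}{2\kappa_b}\,\delta_{q,2}-\langle k_{ab}\rangle_q .
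\label{Bq}
\end{equation}
This proves Eq.~\eqref{T} for $q>2$. For $q=2$, integration by parts yields
\begin{gather}
I_{ab}+I_{ba}=4S,\nonumber\\
J=2S\Lambda_b-I_{ab}-\int Z_a\bar w^2\nabla^2Z_b .
\end{gather}
Both $\nabla\bar w^2\cdot\nabla Z_b=4\bar w\,\partial_wZ_b$ and $\bar w^2\nabla^2Z_b$ have degree at most $\nu_b$.

If $\nu_a>\nu_b$, orthogonality gives $I_{ab}=0$, $I_{ba}=4S$ and $J=2S\omega_b^2/\kappa_b$. With $2\Omega=\omega_a+\omega_b$, the first line of Eq.~\eqref{Traw} is $US\omega_a\omega_b/\kappa_b$. It cancels the $U$ term from Eq.~\eqref{Bq}, leaving Eq.~\eqref{T} again.

If $\nu_a=\nu_b$, then $S=p_a+p_b$ and only the leading terms~\eqref{lead} contribute. They give $I_{ab}=4p_a$ and $\int Z_a\bar w^2\nabla^2Z_b=4p_a(p_a-1)$. Since $\Lambda_b-\Lambda_a=2(p_a-p_b)$,
\begin{equation}
J=2(p_a\Lambda_a+p_b\Lambda_b)-4p_ap_b .
\end{equation}
The first line of Eq.~\eqref{Traw} becomes
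\begin{equation*}
U\big[\omega_a\omega_b(p_a/\kappa_a+p_b/\kappa_b)+2p_ap_b\big].
\end{equation*}
In the second line we use Eq.~\eqref{Bq} with weight $p_b$, and its $a\leftrightarrow b$ version with weight $p_a$. This gives Eq.~\eqref{T2}.

Finally, $\int|\nabla Z_a|^2=2(\nu_a+1)\Lambda_a$, by integration by parts and orthogonality. The coefficient of $|z_a|^2$ is then $-(\nu_a+1)\omega_a$ times the angular mean of the left side of Eq.~\eqref{key}. This is Eq.~\eqref{shift}, and the derivation is complete.

\subsection{Nested edges}
For equal masses $\hat\Delta=0$, so $k_{ab}$ is constant along the edge. Also $U=\hat u_1\,e_a\cdot Me_b$. Only pairs with $q=2$, the same degree and the same branch are then coupled, with
\begin{equation}
T=\frac{\epsilon\,\kappa_a\,p_ap_b}{2(2\Omega^2-1)\sqrt{\omega_a\omega_b}} .
\end{equation}
As a check, the center-of-mass mode has $p=\kappa=\omega=\Omega=1$, and we recover $T=\epsilon/2$.

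For unequal masses with $\delta\ge|\hat\Delta|$, species 1 stays outside. Then $k_{ab}$ is linear in $\Delta$, and again only $q=2$ contributes. Since $\omega_a+\omega_b=2\Omega$, a bounded range of $\Omega$ contains finitely many first-order resonances, however large $\nu_{\max}$ is. But pairs of different degree are now coupled,
\begin{equation}
T=\frac{\gamma}{2\kappa_0}\,S\sqrt{\omega_a\omega_b}\;e_{a1}d_b\,\hat\Delta\qquad(\nu_a>\nu_b).
\label{nested}
\end{equation}
This never vanishes, because for $\eta\ne0$ neither $\one$ nor $(0,1)$ solves Eq.~\eqref{modes}. Every isolated pair of this kind is therefore unstable, at a rate containing the factor $|\epsilon\eta|$. For $\delta\le-|\hat\Delta|$, $e_{a1}$ is replaced by $e_{a2}$.

\subsection{Crossing edges}
The edges cross when $|\hat\Delta|>|\delta|$, that is, when
\begin{equation}
|\epsilon\eta|>|\delta|\,\frac{|(2\Omega^2-\kappa_+)(2\Omega^2-\kappa_-)|}{\kappa_0\,\Omega^2}.
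\label{threshold}
\end{equation}
For equal radii, any mass difference suffices. The functions $\Delta_\pm$ then have kinks, and so contain high harmonics. Put $\delta=-|\hat\Delta|\cos\vartheta_0$ with $0<\vartheta_0<\pi$, and $\zeta=\gamma|d_ad_b|/\kappa_0$. For $q=2j\ge4$ we have $\langle\Delta_-\rangle_q=\langle\Delta_+\rangle_q$, and an elementary integral turns Eq.~\eqref{T} into
\begin{align}
|T|={}&\frac{\zeta|\hat\Delta|S\sqrt{\omega_a\omega_b}}{2\pi j}\nonumber\\
&\times\left|\frac{\sin(j-1)\vartheta_0}{j-1}-\frac{\sin(j+1)\vartheta_0}{j+1}\right| .
\label{cross}
\end{align}
For equal radii this vanishes for odd $j$, while for even $j$
\begin{equation}
|T|=\frac{\zeta|\hat\Delta|S\sqrt{\omega_a\omega_b}}{\pi(j^2-1)} .
\label{cross0}
\end{equation}
These rates are of first order in $\epsilon$ for arbitrarily high $j$. This leads to our main result.

\emph{Let $\eta\ne0$, and let $\Omega$ satisfy Eq.~\eqref{threshold} with $2\Omega^2\ne\kappa_\pm$. Then $\Omega$ is a limit of isolated resonances whose peak growth rates satisfy $|T|/|\epsilon|\to\infty$.}

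To show this, take two surface modes of the lower branch, with $\nu_a=l_a=l+2j$ and $\nu_b=-l_b=l$. Here $\Lambda_a=l+2j$, $\Lambda_b=l$ and $\zeta>0$, and
\begin{equation}
\Omega_{ab}=\sqrt{\kappa_-}\;\frac{\sqrt{l+2j}+\sqrt l}{2j}.
\end{equation}
For large $j$, each of the three integers $l$ closest to the solution of $\Omega_{ab}=\Omega$ has $l\sim j^2\Omega^2/\kappa_-$ and $\Omega_{ab}-\Omega=O(j^{-2})$. We claim that one of them gives an isolated pair.

Let $y_l=\sqrt{l(l+2j)}$ and $\mathcal Q=\mathbb Q+\mathbb Q\,\kappa_+/\kappa_-$, and suppose first that $y_l\notin\mathcal Q$. A coincidence in condition (i) means $\pm\omega_c=(1-\lambda)\omega_a-\lambda\omega_b$, with the rational number $\lambda=(l_a\mp l_c)/q$. Squaring shows that $\lambda(1-\lambda)y_l\in\mathcal Q$, so $\lambda$ is 0 or 1. Then $c$ has the frequency and angular momentum of $a$ or of $b$. These are the unique lowest modes with their angular momenta, so $c=a$ or $c=b$. Likewise, squaring $\omega_c=l_c(\omega_a+\omega_b)/q$ would give $y_l\in\mathcal Q$ for a nonconstant mode, so (ii) holds.

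It remains to choose $l$ with $y_l\notin\mathcal Q$. Square roots of distinct square-free integers are linearly independent over $\mathbb Q$, so $\mathcal Q$ contains at most two of them. If $y_l^2$ and $y_{l+k}^2$ had the same square-free part, $(y_{l+k}-y_l)^2$ would be an integer. But $1<dy_l/dl<1+O(j^{-2})$, so for $k=1,2$ and large $j$ this number lies strictly between $k^2$ and $k^2+1$. Three consecutive values of $l$ thus have three different square-free parts, and the claim follows.

For these pairs $S\sim l$ and $\omega_a\sim\omega_b\sim\sqrt{\kappa_-l}$. Replacing $\Omega_{ab}$ by $\Omega$ changes $j\vartheta_0$ by only $O(1/j)$. Equation~\eqref{cross} then gives
\begin{equation}
|T|=\frac{\zeta\,\Omega^2}{\pi}\sqrt{\hat\Delta^2-\delta^2}\,\sqrt{\frac{l}{\kappa_-}}\,\Big[|\cos j\vartheta_0|+O(j^{-1})\Big].
\label{main}
\end{equation}
For every $j$, at least one of $|\cos j\vartheta_0|$ and $|\cos2j\vartheta_0|$ is $1/2$ or more. So $|T|/|\epsilon|$ diverges along a subsequence, which proves the result.

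At equal radii and even $j$, the peak rate is explicitly
\begin{equation}
\Gamma\simeq\frac{\zeta\,\kappa_0\,\Omega^4\,\sqrt{l/\kappa_-}}{\pi|(2\Omega^2-\kappa_+)(2\Omega^2-\kappa_-)|}\;
\Big|\epsilon\Big(\frac1{m_1}-\frac1{m_2}\Big)\Big| .
\label{law}
\end{equation}
In contrast, the equal-mass bound~\eqref{bound1} does not depend on $l$.

By Eq.~\eqref{Gamma}, each unstable interval of $\Omega$ has half-width $|T|/j$ to first order. Along the sequence above this width does not shrink, although the resonances are dense. This suggests that at finite $\epsilon$ the intervals merge, so that no tuning of $\Omega$ is needed. We have not proved this, since our expansion is not uniform in $l$.

\subsection{$^{85}$Rb-$^{133}$Cs and $^{85}$Rb-$^{87}$Rb mixtures}
Table~\ref{tab} lists the results for the mixtures of Ref.~\cite{Silva}, at the frequency $\Omega=1.25$ used there. For equal atom numbers, the quadrupole strength of Rb-Cs is spread about 21 times more widely than that of Rb-Rb. For equal radii, its rate~\eqref{law} at a given $l$ is about 17 times larger.

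\begin{table}[t]
\caption{Values of Eqs.~\eqref{modes}, \eqref{Delta}, \eqref{spread} and~\eqref{law}, with $\Omega=1.25$ and $\zeta$ taken on the lower branch.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $^{85}$Rb-$^{133}$Cs & $^{85}$Rb-$^{87}$Rb\\
\hline
$\eta$ & 0.361 & 0.023\\
$\kappa_+$ & 0.755 & 0.988\\
$\kappa_-$ & 0.243 & 0.329\\
$\zeta$ & 2.41 & 2.00\\
$\hat\Delta/\epsilon$ & 0.024 & 0.0020\\
$N_2/N_1$ for $\delta=0$ & 2.57 & 1.05\\
$\Gamma/(|\epsilon|\sqrt l)$ for $\delta=0$ & 0.058 & 0.0035\\
$\delta$ for $N_1=N_2$ & 0.079 & 0.004\\
$\sigma$ for $N_1=N_2$ & 0.29 & 0.014\\
\end{tabular}
\end{ruledtabular}
\end{table}

For Rb-Cs with equal radii, the lowest new harmonic already exceeds the equal-mass bound. The pair $l_a=28$, $l_b=-24$ resonates at $\Omega=1.256$, where Eq.~\eqref{cross0} gives $\Gamma=0.40|\epsilon|$. At that frequency Eq.~\eqref{bound1} allows at most $0.29|\epsilon|$.

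In a real cloud of radius $R$, in oscillator units, the quantum pressure smooths each edge over a relative width of order $R^{-4/3}$~\cite{DPS}. The crossing mechanism should therefore require $|\hat\Delta|\gtrsim R^{-4/3}$ and $l\lesssim R^{4/3}$. This favors large clouds and frequencies closer to $\sqrt{\kappa_\pm/2}$. For example, Rb-Cs has $|\hat\Delta|\approx|\epsilon|$ at $\Omega=0.37$.

The runs of Ref.~\cite{Silva} have $R\approx5.5$, $\epsilon=0.025$ and $N_1=N_2$, so their edges are nested. Section~\ref{driven} covers their geometry, but we do not claim to reproduce their nucleation times. On the nested side the resonances move with the masses, so the onset at a fixed $\Omega$ need not be monotonic in $\eta$. The crossing regime is reached by tuning $N_2/N_1$ to the values in Table~\ref{tab}.

\section{Conclusion}\label{sec5}
The dependence on the masses of the first stage of vortex generation has been derived for an elliptically stirred miscible mixture, in the TF limit. For equal masses, the stirrer drives one quadrupole mode, and all growth rates obey the sharp bound~\eqref{bound}. When one species surrounds the other, any mass difference makes the stirrer drive infinitely many modes, with the exact spread~\eqref{spread}. These results hold for any shell thickness and need no truncation.

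For close radii, Eqs.~\eqref{Gamma}--\eqref{T2} give the position, width and growth rate of every isolated first-order instability, for every mass ratio. Their character changes at the threshold~\eqref{threshold}. Once the edges cross, the resonances become dense, and their rates exceed the equal-mass bound by an unbounded factor. This effect comes entirely from the edge term and is proportional to $g_{12}$. It is therefore absent when the overlap region and the shell are treated separately, or when the interspecies terms are dropped.

The closed-form rates are established for each finite polynomial basis as $\epsilon\to0$. They do not depend on the basis size, but we have not bounded the remainders uniformly in it. The link from linear growth to vortices rests on the simulations of Refs.~\cite{SC,PA,PBM,Corro}, and remains to be tested for the new edge modes. A natural next step is a GP simulation or an experiment that scans the atom-number ratio across the threshold~\eqref{threshold} at fixed stirring.

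\end{document}
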